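\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Randomly perturbed Schur sets via six-vertex cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of positive integers is \emph{Schur} if it cannot be split into two sum-free sets. Das, Knierim and Morris proved that a subset of $[n]$ of size $\ceil{n/2}+t\le\ceil{4n/5}$ becomes Schur with high probability once $\omega(\min\{n^{1/3},n/t\})$ random integers are added to it, and that this is best possible. Their argument relies on the arithmetic removal lemma, a structure theorem for large sum-free sets, Szemer\'edi's theorem for four-term progressions and an earlier theorem of Aigner-Horev and Person. We give a short, self-contained proof that needs none of these. It finds a copy of $K_6$ in the difference graph of the perturbed set, using only elementary counting and Chebyshev's inequality.
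\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Positive integers $x,y,z$ with $x+y=z$ form a \emph{Schur triple}, where $x=y$ is permitted. A set with no such triple is \emph{sum-free}, and a set is \emph{Schur} if each of its red/blue-colourings has a monochromatic Schur triple. By Schur's theorem~\cite{Schur}, the interval $[n]=\{1,\dots,n\}$ is Schur once $n$ is large, and both its large subsets and its random subsets inherit this property. On the extremal side, Hu~\cite{Hu} proved that the largest subsets of $[n]$ that are not Schur have $\ceil{4n/5}$ elements. On the probabilistic side, let $[n]_p$ contain each element of $[n]$ independently with probability $p$. Graham, R\"odl and Ruci\'nski~\cite{GRR} located the threshold for $[n]_p$ to be Schur at $p=n^{-1/2}$.

\subsection*{Randomly perturbed sets of integers}

The randomly perturbed model, which goes back to work of Bohman, Frieze and Martin~\cite{BFM} on graphs, combines the two settings: one fixes a set $A\subseteq[n]$ and studies $A\cup[n]_p$. Aigner-Horev and Person~\cite{AHP} found that a base set of any positive density lowers the threshold. As usual, \emph{whp} means with probability tending to $1$ as $n\to\infty$.

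\begin{thm}[Aigner-Horev and Person]\label{thm:AHP}
Fix $\eps>0$. Whenever $A\subseteq[n]$ has at least $\eps n$ elements and $p=\omega(n^{-2/3})$, the set $A\cup[n]_p$ is whp Schur.
\end{thm}

This is sharp up to $|A|=\ceil{n/2}$, the largest size of a sum-free subset of $[n]$. Das, Knierim and Morris~\cite[Theorem~1.4]{DKM} determined the threshold for all sizes from there to Hu's bound.

\begin{thm}[Das, Knierim and Morris]\label{thm:main}
Let $t=t(n)$ be a positive integer with $\ceil{n/2}+t\le\ceil{4n/5}$, and put $p(n,t)=\min\{n^{-2/3},t^{-1}\}$.
\begin{enumerate}
\item[(0)] Some $A\subseteq[n]$ of size $\ceil{n/2}+t$ has the property that $A\cup[n]_p$ is whp not Schur whenever $p=o(p(n,t))$.
\item[(1)] Every $A\subseteq[n]$ of size $\ceil{n/2}+t$ has the property that $A\cup[n]_p$ is whp Schur whenever $p=\omega(p(n,t))$.
\end{enumerate}
\end{thm}

The proofs in~\cite{AHP} and~\cite{DKM} search for special Schur sets of ten or eleven elements. These sets contain four-term arithmetic progressions, so both proofs depend on Szemer\'edi's theorem~\cite{Sz}, in the counting form that comes from Varnavides' argument~\cite{Var}. To place the progressions, Das, Knierim and Morris apply Green's removal lemma~\cite{Green} and the structure theorem of Deshouillers, Freiman, S\'os and Temkin~\cite{DFST}. They then treat separately the sets with many Schur triples, those close to the odd numbers and those close to the top half of $[n]$. For $t=O(n^{2/3})$ they quote Theorem~\ref{thm:AHP}.

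In this note we prove Theorem~\ref{thm:main} from first principles, and Theorem~\ref{thm:AHP} along the way.

\subsection*{Organisation and remarks}

Join two integers when their distance lies in the perturbed set. Since $R(3,3)=6$, it is enough to find a $K_6$ in this graph, and no progressions are needed for that. When $p=\omega(n^{-2/3})$, we take a $K_{3,3}$ from $A$ and let the random set supply a triangle on each side. When $p=\omega(t^{-1})$, we take from $A$ a path on four vertices that has $\Omega(t)$ common neighbours. The random set supplies the three edges that turn the path into a $K_4$, and one further edge between two of the common neighbours.

Passing to differences is the textbook way of deducing Schur's theorem from Ramsey's. For randomly perturbed \emph{graphs}, the use of $K_6$ to force a monochromatic triangle appears in~\cite{KST}, building on~\cite{BFKM}, and Aigner-Horev and Person mention it as an analogue of their result. The construction for the $0$-statement is the one from~\cite{DKM}, and we include it for completeness.

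Section~\ref{sec:tools} contains three short lemmas, Section~\ref{sec:dense} proves both theorems, and Section~\ref{sec:conc} comments on the scope of the method.

\section{Terminology and tools}\label{sec:tools}

\subsection{Notation}

For a set $S$ of positive integers, we write $\pm S=S\cup(-S)$. The \emph{difference graph} $G_S$ has vertex set $\mathbb{Z}$, with $u$ and $v$ adjacent when the \emph{length} $|u-v|$ belongs to $S$. This graph is invariant under translations, and the three edge lengths of any triangle in it form a Schur triple in $S$.

The union of $m$ independent copies of $[n]_{p/m}$ is distributed as $[n]_{p'}$ for some $p'\le p$. We may therefore regard all of these copies as subsets of $[n]_p$.

\subsection{Combinatorial tools}

\begin{lem}\label{lem:K6}
If $G_S$ contains a $K_6$, then $S$ is Schur.
\end{lem}

\begin{proof}
Given a red/blue-colouring of $S$, give each edge of the $K_6$ the colour of its length. As $R(3,3)=6$, some triangle is monochromatic, and its edge lengths form a monochromatic Schur triple.
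\end{proof}

The next lemma takes the place of the removal lemma and the structure theorem. Its proof adapts the inclusion--exclusion argument that is used to find an edge lying in many triangles in a graph of density above $1/2$; see~\cite{BN} for the history of that problem.

\begin{lem}\label{lem:popular}
Let $B\subseteq[n]$ have at least $\ceil{n/2}+s$ elements, of which exactly $k$ are at most $n/2$. Call $e\in B$ \emph{popular} if $0$ and $e$ have at least $k/3$ common neighbours in $G_B$. Then $B$ has at least $s$ popular elements.
\end{lem}

\begin{proof}
Otherwise the set $U$ of unpopular elements of $B$ has $|U|\ge n/2+1$. Let $z=\max U$. The sets $U\setminus\{z\}$ and $z-(U\setminus\{z\})$ lie in $[z-1]$ and each has at least $n/2$ elements, so they intersect. Thus $z=x+y$ for some $x,y\in U$ with $x\le y$, and the edges of the triangle $\{0,y,z\}$ have the unpopular lengths $x$, $y$ and $z$.

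Let $N_v$ be the set of neighbours of $v$ in $\{0,\dots,z\}$. As $y\ge z/2$, at most $(n-z)/2$ integers lie in $(y,n/2]$. Hence
\[
|N_0|=|N_z|=|B\cap[z]|\ge\frac n2+1
\qquad\text{and}\qquad
|N_y|\ge|B\cap[y]|\ge k-\frac{n-z}{2}.
\]
By inclusion--exclusion,
\begin{align*}
|N_0\cap N_y|+|N_y\cap N_z|+|N_0\cap N_z|
&\ge|N_0|+|N_y|+|N_z|-(z+1)\\
&\ge k+1+\frac{n-z}{2}>k.
\end{align*}
But translation invariance makes each of the three terms on the left smaller than $k/3$, a contradiction.
\end{proof}

\subsection{Probabilistic tools}

One routine second moment calculation will serve for both ranges of $p$.

\begin{lem}\label{lem:second}
Fix linear forms $L_1,\dots,L_m$ in $r$ variables with integer coefficients, and for $I\subseteq[m]$ let $\rho(I)$ be the rank of $(L_i)_{i\in I}$. Let $X=X(n)$ be a finite set of integers, and let $\cF\subseteq X^r$ satisfy $|\cF|=\Omega(|X|^r)$ and $|L_i(\bx)|\le n$ for all $\bx\in\cF$ and $i\in[m]$. Suppose that
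\[
p^{|I|}|X|^{\rho(I)}\to\infty\qquad\text{for every nonempty } I\subseteq[m].
\]
Then whp some $\bx\in\cF$ has $|L_i(\bx)|\in[n]_p$ for all $i\in[m]$.
\end{lem}

\begin{proof}
A linear system of rank $\rho$ has at most $|X|^{r-\rho}$ solutions in $X^r$. The hypothesis for $|I|=1$ shows that each $L_i$ is nonzero and that $|X|\to\infty$. We may thus discard from $\cF$ the at most $m|X|^{r-1}=o(|\cF|)$ tuples at which some $L_i$ vanishes.

Let $q=p/m$, let $R_1,\dots,R_m\subseteq[n]_p$ be independent copies of $[n]_q$, and let $Y$ count the $\bx\in\cF$ with $|L_i(\bx)|\in R_i$ for all $i$. Then $\mathbb{E}[Y]=|\cF|q^m$. For $\bx,\bx'\in\cF$, let $I=\{i:|L_i(\bx)|=|L_i(\bx')|\}$. The probability that both tuples are counted is $q^{2m-|I|}$, so pairs with $I=\emptyset$ contribute nothing to the variance. Given $\bx$ and $I$, there are at most $2^{|I|}|X|^{r-\rho(I)}$ choices for $\bx'$. Chebyshev's inequality now gives
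\[
\Pr[Y=0]\le\frac{\Var[Y]}{\mathbb{E}[Y]^2}
\le\sum_{\emptyset\ne I\subseteq[m]}\frac{2^{|I|}|X|^{r-\rho(I)}}{|\cF|\,q^{|I|}}=o(1).\qedhere
\]
\end{proof}

\section{Dense base sets}\label{sec:dense}

\subsection{Proof of the $0$-statement of Theorem~\ref{thm:main}}

Let $p=o(p(n,t))$. If $t>n/4$, choose $A$ among the $\ceil{4n/5}$ elements of $[n]$ that are not multiples of $5$. The residues $\pm1$ and $\pm2$ modulo $5$ split $A$ into two sum-free sets, and $[n]_p$ is whp empty because $np=o(1)$.

If $t\le n/4$, let $A=\{x\in[n]:x>n/2-t\}$. Colour the integers in $(n/2-t,\,n-2t]$ blue and the rest of $A\cup[n]_p$ red. The blue set is sum-free, and every red element that is at most $n-2t$ belongs to $[n]_p$. Suppose that $x+y=z$ is a red triple with $x\le y$. If $y\le n/2-t$, then $z\le n-2t$, so the whole triple lies in $[n]_p$. Otherwise $y>n-2t$, so $x<2t\le n-2t$, and $[n]_p$ meets $[2t]$. The probability that $[n]_p$ contains a Schur triple or meets $[2t]$ is at most $n^2p^3+np^2+2tp=o(1)$. \qed

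\subsection{Proof of the $1$-statement of Theorem~\ref{thm:main}}

We begin with Theorem~\ref{thm:AHP}, which handles small $t$. The count of copies of $K_{3,3}$ is the usual convexity argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KoST}.

\begin{proof}[Proof of Theorem~\ref{thm:AHP}]
The set $X=\{0,\dots,n\}$ spans $\sum_{a\in A}(n+1-a)\ge|A|^2/2$ edges of $G_A$. Two independent uniform elements of $X$ are therefore adjacent with probability $\eta\ge\eps^2/4$. Let $\cF$ consist of the tuples $(u_1,u_2,u_3,v_1,v_2,v_3)\in X^6$ in which every $u_i$ is adjacent to every $v_j$. Writing $\sim$ for adjacency and applying Jensen's inequality twice, we get
\[
\frac{|\cF|}{|X|^6}
=\mathbb{E}_{u_1,u_2,u_3}\Big[\Pr_v[v\sim u_1,u_2,u_3]^3\Big]
\ge\Big(\mathbb{E}_v\Big[\Pr_u[u\sim v]^3\Big]\Big)^3\ge\eta^9.
\]
Consider the six forms $u_i-u_j$ and $v_i-v_j$ with $i<j$. They fall into two groups of three on disjoint sets of variables, and any two forms in a group are linearly independent. Hence $\rho(I)\ge2|I|/3$ for every $I$. Since $pn^{2/3}\to\infty$, Lemma~\ref{lem:second} shows that whp some tuple of $\cF$ has all six of these distances in $[n]_p$. This tuple spans a $K_6$ in $G_{A\cup[n]_p}$, and Lemma~\ref{lem:K6} applies.
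\end{proof}

For larger $t$ we use paths. Given $\be=(e_1,e_2,e_3)\in A^3$ with $e_1\le e_2$, let
\[
P(\be)=\{e_1,\ 0,\ e_2,\ e_2-e_3\}.
\]
In the order listed, these points form a walk in $G_A$ whose edges have lengths $e_1$, $e_2$ and $e_3$. The condition $e_1\le e_2$ ensures that $P(\be)$ has diameter $\max\{e_2,e_3\}$, which is at most $n$.

\begin{prop}\label{prop:paths}
There is an absolute constant $c>0$ with the following property. If $s\ge1$ is an integer and $A\subseteq[n]$ has at least $\ceil{n/2}+2s$ elements, then there are a set $E\subseteq A$ of size $s$ and a family $\cF\subseteq E^3$ of size at least $cs^3$ such that, for every $\be\in\cF$, we have $e_1\le e_2$ and the points of $P(\be)$ have at least $cs$ common neighbours in $G_A$.
\end{prop}

We first deduce the theorem and then prove the proposition.

\begin{proof}[Proof of the $1$-statement of Theorem~\ref{thm:main}]
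Theorem~\ref{thm:AHP} deals with those $n$ for which $t\le n^{2/3}$. We may therefore assume that $t>n^{2/3}$, so that $s=\floor{t/2}$ satisfies $ps\to\infty$. Take $E$ and $\cF$ from Proposition~\ref{prop:paths}, and let $R,R'\subseteq[n]_p$ be independent copies of $[n]_{p/2}$.

The three non-consecutive pairs of the walk $P(\be)$ have differences
\[
e_2-e_1,\qquad e_2-e_3\qquad\text{and}\qquad e_1-e_2+e_3.
\]
These forms are linearly independent, and on $\cF$ they are at most $n$ in absolute value. By Lemma~\ref{lem:second}, applied with $X=E$ and probability $p/2$, whp there is some $\be\in\cF$ for which all three absolute values lie in $R$. Condition on such an outcome of $R$ and fix such an $\be$. Then $P(\be)$ spans a $K_4$ in $G_{A\cup R}$.

The common neighbours of $P(\be)$ in $G_A$ are adjacent to $0$, so they lie in $\pm A$. At least $cs/2$ of them have the same sign, and the distances from the smallest of these to the others are distinct elements of $[n]$. The probability that $R'$ contains none of these distances is at most $(1-p/2)^{cs/2-1}=o(1)$. Thus whp two of the common neighbours are adjacent in $G_{R'}$. Together with $P(\be)$ they span a $K_6$ in $G_{A\cup[n]_p}$, so $A\cup[n]_p$ is Schur by Lemma~\ref{lem:K6}.
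\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paths}]
If $b+P(\be)\subseteq\pm A$, then $-b$ is a common neighbour of $P(\be)$. It therefore suffices to find, for each $\be\in\cF$, at least $cs$ translates of $P(\be)$ inside $\pm A$.

Obtain $B$ from $A$ by deleting its $s$ smallest elements. Let $H=\{x\in[n]:x>n/2\}$ and $k=|B\setminus H|$. Since $|B|\ge|H|+s$, we have
\begin{equation}\label{eq:missing}
|H\setminus B|\le k-s,
\end{equation}
and in particular $k\ge s$. We distinguish two cases according to how far below $n/2$ the set $B$ reaches. A similar distinction is made in~\cite{DKM} for sets close to $H$.

\medskip\noindent\textbf{Case I: $\min B\le n/2-4k$.}
Let $E=A\setminus B$, and let $\cF$ consist of all $\be\in E^3$ with $e_1\le e_2$, so that $|\cF|\ge s^3/2$. For $\be\in\cF$, the set $P(\be)$ has diameter at most $n/2-4k$, and so at least $4k$ of its translates lie in the interval $H$. Each element of $H\setminus B$ belongs to at most four of them. By~\eqref{eq:missing}, at least $4s$ translates lie in $B$.

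\medskip\noindent\textbf{Case II: $\min B>n/2-4k$.}
Now every Schur triple in $B$ has both summands in $(n/2-4k,\,n/2+4k)$ and its sum in $(n-8k,\,n]$. Let $T$ be the set of elements of $B$ in these two intervals and let $V=\pm T$, so that $|V|\le32k$. By Lemma~\ref{lem:popular}, we can choose a set $E\subseteq B$ of $s$ popular elements.

Form a bipartite graph on a left and a right copy of $V$, joining $u$ on the left to $v$ on the right when $v-u\in E$. If $e\in E$ and $w$ is a common neighbour of $0$ and $e$ in $G_B$, then $\{0,e,w\}$ is a triangle, so its edge lengths lie in $T$. This gives an edge from $-w$ to $e-w$, and distinct pairs $(e,w)$ give distinct edges. Our graph thus has at least $sk/3$ edges. Put $\delta=s/400$ and delete vertices of degree less than $\delta$, one at a time, until there are none. At most $64k\delta<sk/6$ edges are lost, so the remaining graph $\Gamma$ has at least $sk/6$ edges and minimum degree at least $\delta$.

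In $\Gamma$, choose an edge from a left vertex $b$ to a right vertex $b+e_2$, and then a neighbour $b+e_1$ of $b$, possibly the same one. There are at least $\delta sk/6$ ways to do this, and by symmetry at least half of them have $e_1\le e_2$. Finally, choose a neighbour $b+e_2-e_3$ of the right vertex $b+e_2$, in at least $\delta$ ways. With $\gamma=1/(12\cdot400^2)$, this yields at least $\delta^2sk/12=\gamma ks^3$ pairs $(b,\be)\in V\times E^3$ such that $e_1\le e_2$ and $b+P(\be)\subseteq V$.

Let $\cF$ consist of the triples $\be$ that occur in at least $\gamma k/2$ of these pairs. Each of them has at least $\gamma k/2\ge\gamma s/2$ translates of $P(\be)$ inside $V\subseteq\pm A$. The triples outside $\cF$ account for at most $\gamma ks^3/2$ pairs, and no triple occurs in more than $|V|\le32k$ pairs. Hence $|\cF|\ge\gamma s^3/64$.

\medskip
In both cases the proposition holds with $c=\gamma/64$.
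\end{proof}

\section{Concluding remarks}\label{sec:conc}

The proof gives slightly more than Theorem~\ref{thm:main}. Together with the $0$-statement and Lemma~\ref{lem:K6}, it shows that $p(n,t)$ is also the threshold for the stronger property that $A\cup[n]_p$ contains all pairwise distances among some six integers.

Das, Knierim and Morris also prove a stability result and give bounds for sparse base sets \cite[Theorems~1.5 and~1.6]{DKM}. We have not reproved these. Their stability result is read off from the structural case analysis that our argument avoids, and it would be interesting to know whether it too has an elementary proof.

\end{document}
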